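\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\n}{\boldsymbol{n}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of the Wulff construction for the dilute Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

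\begin{document}

\begin{abstract}
We give a short proof of Wouts' theorem on phase coexistence in the Ising model on $\ZZ^d$, $d\ge2$, with random ferromagnetic couplings, under its original hypotheses. We also reprove the convergence of surface tension and the order of its upper and lower deviations. Free and wired boundary conditions are compared by two applications of Jensen's inequality. The phases are read on a fixed number of macroscopic cubes, so that exponential tightness becomes a union bound. Lower deviations are controlled by averaging the couplings one at a time at a slightly higher temperature.
\end{abstract}

\maketitle
\tableofcontents

An Ising ferromagnet forced to contain too many minus spins gathers them into one droplet, whose shape is given by the Wulff construction. Dobrushin, Koteck\'y and Shlosman \cite{DKS} proved this in the plane at low temperature. Higher dimensions were reached by the $L^1$ theory of Cerf \cite{Ce}, Bodineau \cite{Bo99} and Cerf and Pisztora \cite{CP}, which rests on Pisztora's coarse graining \cite{Pi}; see \cite{BIV,Ce06} for accounts. Wouts extended the coarse graining to random couplings in \cite{W1}, and deduced the Wulff construction for the dilute model in \cite{W2}.

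That deduction is long, and three of its steps are referred to other works: the minimal section argument, the comparison of boundary conditions and exponential tightness (Propositions 4.12, 4.13 and 4.15 of \cite{W2}; we use the arXiv numbering). The second is omitted there because of its length. Here we start from the same coarse graining and give a complete proof, these three steps included. There are three main simplifications.

\emph{Boundary conditions.} The comparison of free and wired disconnection probabilities is due to Cerf and Pisztora \cite{CP}, as is the idea of measuring a change of boundary condition by the number of classes that are merged. Another route, for constant couplings, interpolates in a boundary field and needs uniqueness in a half-space. It was introduced in \cite{Bo05} and recently extended in \cite{GKPPS}, where induced partitions are compared as well. We observe that Jensen's inequality bounds the logarithm of the ratio by a difference of two \emph{expected} numbers of classes. A first moment estimate then suffices (Proposition~\ref{p:bc}).

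\emph{Macroscopic cubes.} We define the phase on a number of cubes that does not grow with the system. Their entropy is then a constant, and neither a Peierls argument nor a comparison with site percolation is needed (Proposition~\ref{p:tight}). The same estimate replaces the conditional two-scale analysis in the lower bound of \cite{W2}.

\emph{Lower deviations.} Hoeffding's lemma for a single coupling (Proposition~\ref{p:conc}) replaces the entropy inequality, Herbst's argument and the integration over temperatures used in \cite{W2}.

The frame of the proof is the usual one. Sub-additivity comes from \cite{MMR}, and the stacking argument for upper deviations from \cite{W2}. Polyhedral approximation, the Vitali covering and the choice of a cheap layer in which to cut come from \cite{Bo99,Ce,CP}.

Section~\ref{s:model} states the theorems and the estimates quoted from \cite{W1}. Section~\ref{s:tau} treats surface tension and Section~\ref{s:coex} phase coexistence.

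\section{The model and the main results}\label{s:model}

\subsection{The dilute Ising model}
Let $d\ge2$. For $A\subset\RR^d$, let $E(A)$ be the set of nearest neighbor edges of $\ZZ^d$ with both ends in $A$, and $E^w(A)$ the set of those with at least one end in $A$. The couplings $J_e\in[0,1]$ are i.i.d.\ under $\PP$. For finite $\Lambda\subset\ZZ^d$, the measure $\mu^{J,+}_\Lambda$ gives to a spin configuration equal to $+1$ outside $\Lambda$ a weight proportional to
\[
\exp\Big(\frac\beta2\sum_{\{x,y\}\in E^w(\Lambda)}J_{\{x,y\}}\sigma_x\sigma_y\Big).
\]
We put $\Lambda_N=\{1,\dots,N\}^d$, $\hat\Lambda_N=\{-N,\dots,N\}^d$ and $m=m_\beta=\lim_N\EE\mu^{J,+}_{\hat\Lambda_N}(\sigma_0)$. An \emph{$L$-cube} is a lattice translate of $\Lambda_L$. Its \emph{faces} are the $2d$ subsets on which a coordinate is extremal. We write $|\cdot|$ for cardinality or volume. Constants $C$ depend on $d$ only, while constants $c>0$ may depend on all fixed parameters.

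\subsection{The Fortuin-Kasteleyn representation}
For a finite edge set $E$ and a configuration $\pi$ outside $E$, the measure $\Phi^\pi_E$ on $\{0,1\}^E$ has weights proportional to
\[
2^{k^\pi(\omega)}\prod_{e\in E}p_e^{\omega_e}(1-p_e)^{1-\omega_e},\qquad p_e=1-e^{-\beta J_e},
\]
where $k^\pi(\omega)$ counts the clusters of $\omega\vee\pi$ that touch $E$. The free and wired conditions are denoted $f$ and $w$, and $\Phi_A^\pi=\Phi^\pi_{E(A)}$. We use freely the DLR equation, the FKG inequality, and monotonicity in $\pi$ and $(p_e)$; see \cite{Gr}. They give, for a decreasing event $\cA$ and $\Gamma\subset E$,
\begin{equation}\label{e:close}
\Phi^\pi_E(\cA\text{ and }\Gamma\text{ is closed})\ge e^{-\beta|\Gamma|}\,\Phi^\pi_E(\cA).
\end{equation}
Let $\Psi_N$ be the Edwards-Sokal coupling. Under it, $\omega$ has law $\Phi^w_{E^w(\Lambda_N)}$ and \emph{all other edges of $\ZZ^d$ are open}. The infinite cluster has spin $+1$ and the finite clusters have independent symmetric spins. Then $\sigma$ has law $\mu^{J,+}_{\Lambda_N}$.

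As in \cite{W2}, $\hat\beta_c$ is the threshold for slab percolation under the averaged free measure (assumption (SP) of \cite{W1}), and
\[
\cN=\big\{\beta:\ \lim_N\EE\Phi^f_{\hat\Lambda_N}\ne\lim_N\EE\Phi^w_{\hat\Lambda_N}\big\}.
\]
This set is at most countable \cite[Theorem 2.3]{W1}. The assumption $\beta>\hat\beta_c$ is used only through $m>0$ and the following two estimates. A \emph{cluster of} an $L$-cube $Q$ is a component of $\omega$ restricted to $E(Q)$. Let $\cU_Q$ be the event that $\omega$ restricted to $E^w(Q)$ has a cluster leaving $Q$ through every face, and no other cluster of diameter at least $\sqrt L$. If $\beta>\hat\beta_c$, $\beta\notin\cN$ and $\varepsilon>0$, then for large $L$,
\begin{align}
&\EE\max_\pi\Phi^\pi_{E^w(Q)}(\cU_Q^c)\le e^{-c\sqrt L},\label{e:uniq}\\
&\EE\max_\pi\Phi^\pi_Q\big(\text{all clusters of $Q$ have less than $(m-\varepsilon)L^d$ sites}\big)\le e^{-cL^{d-1}}.\label{e:dense}
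\end{align}
The first is \cite[Theorem 2.1]{W1}. The second is \cite[Proposition 2.2]{W1}, applied to $Q$ without its faces. It is stated there with $\theta^f=\lim_N\EE\Phi^f_{E^w(\hat\Lambda_N)}(0\leftrightarrow\hat\Lambda_N^c)$ in place of $m$, but $\theta^f\ge m$. Indeed, if the cluster of $0$ has $\ell^\infty$ radius exactly $k\ge3$, then $\cU_{\hat\Lambda_k}$ fails. Since $\beta\notin\cN$, the limiting free probability that the radius is at least $r$ is at least $m$. So $\theta^f\ge m-\sum_{k\ge r}e^{-c\sqrt k}$ for all large $r$.

\subsection{Surface tension}
A \emph{box} with center $x$, normal $\n\in S^{d-1}$, side $L$ and half-height $H$ is an open set $R=x+L\mathcal S+(-H,H)\n$, where $\mathcal S$ is a centered open unit cube of the hyperplane $\n^\perp$. Let $h_R(y)=(y-x)\cdot\n$. The sites of $R$ with a neighbor outside $R$ are divided into $\partial^+R$, where $h_R\ge0$, and $\partial^-R$, where $h_R<0$. Let $\cD_R$ be the event that no open path in $E(R)$ joins $\partial^-R$ to $\partial^+R$, and
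\[
F(R)=-\log\Phi^w_R(\cD_R),\qquad \tau^J_R=F(R)/L^{d-1}.
\]

\begin{theorem}\label{t:tau}
For every $\beta\ge0$ there is a continuous function $\tau^q=\tau^q_\beta$ on $S^{d-1}$ with the following properties. Let $R$ be a box with normal $\n$, let $r>0$, and let $N$ be large.
\begin{enumerate}[i.]
\item $\tau^J_{NR}\to\tau^q(\n)$ in $\PP$-probability, and almost surely if $d\ge3$.
\item $\PP(\tau^J_{NR}\ge\tau^q(\n)+r)\le e^{-cN^d}$.
\item $\PP(\tau^J_{NR}\le\tau^q(\n)-r)\le e^{-cN^{d-1}}$, unless $\beta$ lies in a countable set that does not depend on $R$ or $r$.
\item $\PP(\tau^J_{NR}\le\tau^{\min}(\n)+r)\ge e^{-N^{d-1}/c}$, where $\tau^{\min}$ is the surface tension when all couplings equal the minimum $J^{\min}$ of their support.
\end{enumerate}
\end{theorem}

We call $\cN_I$ the set of $\beta$ at which the bound in (iii) fails for some $R$ and $r$. It is the set of the same name in \cite{W2}; see the end of Section~\ref{s:lower}.

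\subsection{Phase coexistence}
For $\beta>\hat\beta_c$ outside $\cN$ we shall see that $\tau^q>0$. Let
\[
\cW_0=\{x\in\RR^d:\ x\cdot\n\le\tau^q(\n)\text{ for all }\n\},\qquad \cW^q=|\cW_0|^{-1/d}\,\cW_0 .
\]
A set $U$ of finite perimeter, with reduced boundary $\partial^\star U$ and outer normal $\n_x$, has surface energy $\cF^q(U)=\int_{\partial^\star U}\tau^q(\n_x)\,d\cH^{d-1}$. Its profile $\chi_U$ is $-1$ on $U$ and $+1$ elsewhere. Let $m_{\Lambda_N}=N^{-d}\sum_{x\in\Lambda_N}\sigma_x$. For $y\in[0,1]^d$, let $\cM_K(y)$ be $K^{-d}$ times the sum of the spins in $\Lambda_N\cap(K\lfloor Ny/K\rfloor+\Lambda_K)$. The norm of $L^1([0,1]^d)$ is written $\|\cdot\|$.

\begin{theorem}\label{t:wulff}
Let $\beta>\hat\beta_c$, $\beta\notin\cN$ and $0\le\alpha<1/\operatorname{diam}_\infty(\cW^q)$. Let $\mathcal E_N$ be the event $m_{\Lambda_N}/m\le1-2\alpha^d$. Then
\[
N^{1-d}\log\mu^{J,+}_{\Lambda_N}(\mathcal E_N)\longrightarrow-\cF^q(\alpha\cW^q).
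\]
Moreover, for every $\zeta>0$ and every sufficiently large fixed $K$,
\[
\mu^{J,+}_{\Lambda_N}\Big(\inf_{z:\ z+\alpha\cW^q\subset[0,1]^d}\big\|\cM_K/m-\chi_{z+\alpha\cW^q}\big\|\le\zeta\ \Big|\ \mathcal E_N\Big)\longrightarrow1 .
\]
Both limits hold in $\PP$-probability. They hold almost surely if $\beta\notin\cN_I$ or $d\ge3$.
\end{theorem}

This contains Theorems 1.15 and 1.16 of \cite{W2}, and removes the condition $\beta\notin\cN_I$ when $d\ge3$. We do not revisit the other topics of \cite{W2}: the rate function for lower deviations, low temperatures and averaged Gibbs measures.

\section{Surface tension}\label{s:tau}

Besides Theorem~\ref{t:tau}, this section proves the comparison of boundary conditions. For Hoeffding's lemma, Hoeffding's inequality and the bounded differences inequality, see \cite{BLM}.

\subsection{Sub-additivity and convergence}
All our disconnections are built with the next lemma.

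\begin{lemma}\label{l:glue}
Let $G\subset\RR^d$, and let $R_i$ be finitely many disjoint boxes of half-height larger than $1$ such that $G\cap R_i=R_i\cap\{h_{R_i}<0\}$. Let $E\supset\bigcup E(R_i)$ be finite, and let $\Gamma$ be the set of edges of $E$ within distance $1$ of the \emph{seam} $\partial G\setminus\bigcup R_i$. Call a site \emph{exposed} unless it lies, with all its neighbors, in one $R_i$. Let $\cD$ be the event that no open path in $E$ joins an exposed site of $G$ to an exposed site of $G^c$. Then
\[
\Phi^w_E(\cD)\ge e^{-\beta|\Gamma|}\prod_i\Phi^w_E(\cD_{R_i})\ge\exp\Big(-\beta|\Gamma|-\sum_iF(R_i)\Big).
\]
\end{lemma}

\begin{proof}
Suppose that all $\cD_{R_i}$ occur, and take a shortest open path violating $\cD$. Its inner sites are not exposed. So it either lies in one $R_i$, which $\cD_{R_i}$ forbids, or is a single edge belonging to no $E(R_i)$. This edge contains a point $z\in\partial G$. If $z$ is not in the seam, it lies in the middle section of some $R_i$ and the edge leaves $R_i$ laterally. Then $z$ is within distance $1$ of the rim of that section, which belongs to the seam. In both cases the edge is in $\Gamma$. Now apply \eqref{e:close}, FKG and monotonicity in the boundary condition.
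\end{proof}

Our seams consist of flat pieces. At most $C\prod(1+s_j)$ edges lie within distance $1$ of a $(d-1)$-dimensional rectangle with sides $s_j$. For a fixed polyhedral surface $\Sigma$, at most $C\cH^{d-1}(\Sigma)N^{d-1}+O(N^{d-2})$ edges lie within distance $1$ of $N\Sigma$. Taking a half-space for $G$ and no boxes gives $0\le\tau^J_R\le C\beta$ when $L\ge1$.

\begin{lemma}\label{l:tile}
Let $R,R'$ be boxes with the same normal, sides $L\ge l\ge1$ and half-heights $H,H'\ge\sqrt d$. Let $0\le t\le H-H'-2\sqrt d$. There are at most $(L/l)^{d-1}$ disjoint lattice translates $R_i$ of $R'$, centered within $\sqrt d/2$ of $\{h_R=t\}$, such that
\begin{equation}\label{e:tile}
F(R)\le\sum_iF(R_i)+C\beta L^{d-1}\Big(\frac1l+\frac{l+t}L\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the part of the infinite cylinder over the base of $R$ at distance more than $2$ from its boundary. Tile $\{h_R=t\}$ by cubes of side $l+2\sqrt d$ parallel to the base of $R'$. For each tile contained in $Z$, take a lattice translate $R_i$ of $R'$ centered within $\sqrt d/2$ of the center of the tile. Let $G$ coincide with $\{h_{R_i}<0\}$ in $R_i$, with $\{h_R<t\}$ in the rest of $Z$, and with $\{h_R<0\}$ outside $Z$. With $E=E(R)$, the event $\cD$ of Lemma~\ref{l:glue} implies $\cD_R$. The set $\Gamma$ has at most $Cl^{d-2}$ edges near the rim of each tile, $ClL^{d-2}$ near the untiled margin, and $C(1+t)L^{d-2}$ near the wall of $Z$.
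\end{proof}

Let $R,R'$ be any boxes with normal $\n$. Apply \eqref{e:tile} to $NR$ and $N'R'$ with $t=0$, take expectations, and let $N\to\infty$ and then $N'\to\infty$. We get $\limsup\EE\tau^J_{NR}\le\liminf\EE\tau^J_{N'R'}$. Hence
\begin{equation}\label{e:mean}
\tau^q(\n)=\lim_N\EE\tau^J_{NR}
\end{equation}
exists and depends on $R$ only through $\n$. It is non-decreasing in $\beta$.

Now let $R$ have side $\ell$ and half-height $\delta\ell$, with $\delta<1/2$. Let $\check R$ be the concentric parallel box with side $(1-\delta)\ell$ and half-height $\delta\ell/2$. Use Lemma~\ref{l:glue} with the single box $N\check R$, and $G=\{h_{NR}<0\}$ outside that box. For large $N$ it gives
\begin{equation}\label{e:nest}
e^{-F(N\check R)}\le\Phi^w_{NR}(\cD_{N\check R})\le\exp\big(-F(NR)+C\beta\delta(\ell N)^{d-1}\big).
\end{equation}
This remains true if $\check R$ is rotated about its center by an angle at most $\delta/C$. The seam then gains only parts of the lateral faces of $\check R$, whose area is at most $C\delta\ell^{d-1}$. By \eqref{e:mean},
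\begin{equation}\label{e:lip}
|\tau^q(\n)-\tau^q(\n')|\le C\beta\,|\n-\n'| .
\end{equation}

\subsection{Upper large deviations}
\begin{proof}[Proof (Theorem~\ref{t:tau}, ii)]
Fix a box $R'$ with normal $\n$, so large that $\EE\tau^J_{R'}+C\beta/l\le\tau^q(\n)+r/4$. Apply \eqref{e:tile} to $NR$ for every multiple $t$ of $2H'+2\sqrt d$ in $[0,\gamma N]$, and average over $t$. For small $\gamma>0$ and large $N$, this bounds $\tau^J_{NR}$ by $C\beta/l+r/4$ plus the mean of at least $cN^d$ independent copies of the bounded variable $\tau^J_{R'}$. Hoeffding's inequality concludes.
\end{proof}

\subsection{Lower large deviations}\label{s:lower}
We may assume $\beta>0$ and $\EE J_e>0$, since otherwise $F=0$.

\begin{proposition}\label{p:conc}
Let $0\le\beta'<\beta$ and $\lambda=8\beta^{-2}e^{-3\beta}(\beta-\beta')\EE J_e$. For every box $R$,
\[
\EE\exp(-\lambda F_\beta(R))\le\exp(-\lambda\,\EE F_{\beta'}(R)).
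\]
\end{proposition}

\begin{proof}
View $F(R)$ as a function of the variables $t_e=\beta J_e$. The weight of $\omega$ is proportional to $2^{k^w(\omega)}\prod(e^{t_e}-1)^{\omega_e}$. So, as a function of one variable, $F(R)$ has the form
\[
f(t)=\text{const}+\log\frac{1+b(e^t-1)}{1+b'(e^t-1)},\qquad 0\le b'\le b\le1 .
\]
Here $b\le1$ because opening an edge creates no cluster, and $b'\le b$ because $f$ is non-decreasing. The derivative is $(b-b')e^t$ divided by a number in $[1,e^{2t}]$. Thus, for some $a\in[0,1]$,
\begin{equation}\label{e:harnack}
ae^{-\beta}\le f'\le ae^{\beta}\quad\text{on }[0,\beta]
\end{equation}
(compare \cite[Proposition 2.6]{W2}). This property survives averaging over the other variables. For any $f$ satisfying it, Hoeffding's lemma gives
\[
\log\EE e^{-\lambda f(\beta J_e)}\le-\lambda\EE f(\beta J_e)+\frac{\lambda^2\beta^2a^2e^{2\beta}}8\le-\lambda\EE f(\beta'J_e),
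\]
since $\EE f(\beta J_e)-\EE f(\beta'J_e)\ge ae^{-\beta}(\beta-\beta')\EE J_e$ and $a^2\le a$.

Number the edges of $E(R)$. Let $F_k$ be obtained from $F_\beta(R)$ by replacing $\beta$ with $\beta'$ on the first $k$ edges and averaging over their couplings. The last inequality, applied to the $k$-th edge, gives $\EE e^{-\lambda F_{k-1}}\le\EE e^{-\lambda F_k}$. The sequence $(F_k)$ starts at $F_\beta(R)$ and ends at $\EE F_{\beta'}(R)$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{t:tau}, i, iii and iv)]
Convergence in probability follows from (ii), \eqref{e:mean} and boundedness. By \eqref{e:harnack} and the bounded differences inequality, $\PP(|\tau^J_{NR}-\EE\tau^J_{NR}|>r)\le2e^{-cN^{d-2}}$, which is summable if $d\ge3$. This proves (i).

For all but countably many $\beta$, the monotone function $\beta\mapsto\tau^q_\beta(\n)$ is continuous at $\beta$ for all $\n$ in a countable dense set, hence for all $\n$ by \eqref{e:lip}. For such $\beta$, pick $\beta'<\beta$ with $\tau^q_{\beta'}(\n)>\tau^q_\beta(\n)-r/2$. Proposition~\ref{p:conc}, Markov's inequality and \eqref{e:mean} give (iii).

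For (iv), take $R'$ so large that $\tau^J_{R'}+C\beta/l<\tau^{\min}(\n)+r/2$ when $J\equiv J^{\min}$. By continuity in $J$, this inequality has positive probability. It suffices to impose it on each of the $O(N^{d-1})$ boxes in \eqref{e:tile}, with $t=0$.
\end{proof}

In \cite{W2} the set $\cN_I$ is defined with centered boxes of integer side. This makes no difference. Any $NR$ lies in a lattice-centered box $R'$ of the same shape, whose side is an integer and is larger by $O(1)$, and Lemma~\ref{l:glue} gives $F(R')\le F(NR)+O(N^{d-2})$.

\subsection{Influence of the boundary condition}
We write $R'\Subset R$ if $R$ contains the closure of $R'$.

\begin{proposition}\label{p:bc}
Let $\beta>\hat\beta_c$, $\beta\notin\cN$, and let $R'\Subset R$ be boxes. Almost surely,
\[
\Phi^f_{NR}(\cD_{NR'})\le e^{o(N^{d-1})}\,\Phi^w_{NR}(\cD_{NR'}).
\]
\end{proposition}

\begin{proof}
Write $\Phi^f,\Phi^w,\cD$ for short, and fix $R'\Subset R''\Subset R$. Partition $\ZZ^d$ into a grid of $k$-cubes, and let $V$ be the union of those that meet $NR''$. Let $S$ be the set of sites outside $V$ with a neighbor in $V$. The edges outside $E^w(V)$, together with the boundary condition, induce a partition $\xi$ of $S$, with $|\xi|$ classes. Given these edges, $\cD$ has probability $e^{g(\xi)}>0$, with the same function $g$ for both measures.

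\emph{Reduction to a first moment.} We have $\Phi^w(e^g)=\Phi^w(\cD)$ and $\Phi^f(e^{-g}\mid\cD)=1/\Phi^f(\cD)$. Jensen's inequality gives
\[
\log\Phi^w(\cD)\ge\Phi^w(g),\qquad\log\Phi^f(\cD)\le\Phi^f(g\mid\cD).
\]
Merging two classes lowers the number of clusters by $0$ or $1$, so it changes $g$ by at most $\log2\le1$. Since $\cD$ is decreasing, $\Phi^f(\cdot\mid\cD)$ is stochastically smaller than $\Phi^w$. In a monotone coupling the second partition is coarser than the first. Therefore
\begin{equation}\label{e:jensen}
\log\frac{\Phi^f(\cD)}{\Phi^w(\cD)}\le\Phi^f\big(|\xi|\ \big|\ \cD\big)-\Phi^w\big(|\xi|\big).
\end{equation}

\emph{Counting the classes.} Let $B$ run over the grid cubes that meet $S$. There are at most $C_R(N/k)^{d-1}$ of them, where $C_R$ depends only on $R$. Let $\kappa_B$ count the clusters of $B$ that meet $S$, and $\nu_B$ those that meet two distinct faces of $B$. A cluster of $B$ that meets $S$ and only one face can leave $B$ only through $E^w(V)$, so it determines a class by itself. Hence
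\[
\sum_B(\kappa_B-\nu_B)\le|\xi|\le\sum_B\kappa_B .
\]
Let $B^+$ be $B$ enlarged by a fixed margin $\rho$. For large $N$ it lies in $NR\setminus NR'$. Since $\kappa_B$ is decreasing, the DLR equation bounds \eqref{e:jensen} by $\sum_BX_B$, where
\[
X_B=\Phi^f_{B^+}(\kappa_B)-\Phi^w_{B^+}(\kappa_B)+\max_\pi\Phi^\pi_{E^w(B)}(\nu_B).
\]

On $\cU_B$, all but at most one of the clusters counted by $\nu_B$ contain a site of a face within $\sqrt k$ of another face. So $\nu_B\le Ck^{d-3/2}$ on $\cU_B$, and $\nu_B\le Ck^{d-1}$ always. Given $\varepsilon>0$, by \eqref{e:uniq} we can fix $k$ so that the last term of $X_B$ has mean at most $\varepsilon k^{d-1}$. Up to translation there are finitely many local functions $\kappa_B$. As $\beta\notin\cN$, we can then fix $\rho$ so that $\EE X_B\le2\varepsilon k^{d-1}$ for all $B$.

Finally, $\sum_BX_B$ depends on $O(N^{d-1})$ couplings, each of which changes it by $O(1)$. By bounded differences and the Borel-Cantelli lemma, almost surely $\sum_BX_B\le3C_R\varepsilon N^{d-1}$ for large $N$.
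\end{proof}

\section{Phase coexistence}\label{s:coex}

From now on $\beta>\hat\beta_c$ and $\beta\notin\cN$.

\subsection{Good cubes}
Let $\cC_Q$ be the largest cluster of an $L$-cube $Q$, with a fixed rule for ties. Given $r$, a site is \emph{minor} in $Q$ if its cluster in $Q$ has at most $r$ sites and meets no face. Such a cluster is a whole cluster of $\omega$. For $0<\varepsilon<m/2$, we call $Q$ \emph{$\varepsilon$-good} if $|\cC_Q|\ge(m-\varepsilon)L^d$ and $Q$ has at least $(1-m-\varepsilon)L^d$ minor sites. Otherwise it is \emph{$\varepsilon$-bad}. For large $L$, in a good cube,
\begin{equation}\label{e:good}
|\cC_Q|\le(m+\varepsilon)L^d\quad\text{and at most $2\varepsilon L^d$ sites are neither minor nor in $\cC_Q$.}
\end{equation}

\begin{lemma}\label{l:good}
For each $\varepsilon$ there are $r=r(\varepsilon)$ and $c_\varepsilon>0$ such that the following holds for large $L$. If $\mathcal Q$ is a family of disjoint $L$-cubes whose edges belong to $E$, then
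\[
\EE\Phi^w_E(\text{at least $j$ cubes of $\mathcal Q$ are $\varepsilon$-bad})\le2^{|\mathcal Q|}\exp(-c_\varepsilon jL^{d-1}).
\]
\end{lemma}

\begin{proof}
Let $Y_B$ count the sites of a $k$-cube $B$ that are not connected to its faces. Since $m$ is the limit of the averaged wired connection probabilities, we can fix $k$ with $\EE\Phi^w_B(Y_B)\ge(1-m-\varepsilon/2)k^d$. Put $r=k^d$, and pack $\lfloor L/k\rfloor^d$ disjoint $k$-cubes in $Q$. Then $Q$ has at least $\sum Y_B$ minor sites. The $Y_B$ are decreasing, and on these cubes $\Phi^\pi_Q$ is dominated by the product of the $\Phi^w_B$. Under the averaged product the $Y_B$ are i.i.d. Hoeffding's inequality and \eqref{e:dense} give
\[
\EE\max_\pi\Phi_Q^\pi(Q\text{ is bad})\le e^{-c_\varepsilon L^{d-1}}.
\]
By the DLR equation and the independence of the couplings, these bounds multiply over disjoint cubes. Sum over the subfamilies of $\mathcal Q$.
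\end{proof}

Put $\varepsilon_0=2^{-d-2}m$, so that $(m-\varepsilon_0)L^d>2\varepsilon_0(2L)^d$. By \eqref{e:good}, for large $L$,
\begin{equation}\label{e:link}
\text{if $Q\subset Q'$ are $\varepsilon_0$-good, with sides $L$ and $2L$, then }\cC_Q\subset\cC_{Q'}.
\end{equation}

This shows that $\tau^q>0$. Let $R$ have side and half-height $1$, and let $L=\lfloor\gamma N\rfloor$ with $\gamma$ small. Follow the axis of $NR$, from below the box to above it, with a bounded number of adjacent $L$-cubes, and put each consecutive pair in a $2L$-cube. If all these cubes are $\varepsilon_0$-good, \eqref{e:link} gives an open path through $NR$ from bottom to top. Now $\Phi^w_{NR}(\cD_{NR})\le\Phi^w_E(\cD_{NR})$ for $E\supset E(NR)$. So $\EE\Phi^w_{NR}(\cD_{NR})\le e^{-cN^{d-1}}$ by Lemma~\ref{l:good}, and $\tau^q(\n)\ge c$ by Jensen's inequality.

\subsection{Profiles of bounded variation and surface energy}
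Let $\BV_a$ be the set of profiles $\chi_U$ with $U\subset[0,1]^d$ and $\Per(U)\le a$, the perimeter being taken in $\RR^d$. Define $\cF_*$ like $\cF^q$, with the support function of $\cW_0$ in place of $\tau^q$. Then $\cF_*\le\cF^q$. Using $\cF_*$ spares us a proof that $\tau^q$ is convex. We quote two classical facts.
\begin{enumerate}[i.]
\item $\BV_a$ is compact in $L^1$, and $\cF_*$ is lower semi-continuous on it \cite[Theorems 3.23 and 2.38]{AFP}.
\item (Wulff's theorem \cite{Ta,FM}.) We have $\cF_*(U)\ge|U|^{(d-1)/d}\cF_*(\cW^q)$, with equality only if $U$ is a translate of $|U|^{1/d}\cW^q$ up to a null set.
\end{enumerate}
Since $\tau^q$ is continuous, at each $x\in\partial\cW_0$ one of the constraints $x\cdot\n\le\tau^q(\n)$ is an equality. Hence $\tau^q(\n_x)=x\cdot\n_x$ wherever the normal is unique. By the divergence theorem,
\begin{equation}\label{e:div}
\cF^q(\cW_0)=\cF_*(\cW_0)=d|\cW_0|.
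\end{equation}
We abbreviate $f_\alpha=\cF^q(\alpha\cW^q)=\cF_*(\alpha\cW^q)$.

\begin{lemma}\label{l:cover}
Let $U$ have finite perimeter and $0<\delta<1/2$. There are finitely many disjoint boxes $R_i$, with normals $\n_i$, sides $\ell_i$ and half-heights $\delta\ell_i$, such that
\begin{gather*}
|R_i\cap\{\chi_U\ne\sgn h_{R_i}\}|\le\delta^2\ell_i^d,\\
\sum\ell_i^{d-1}\le2\Per(U),\qquad\sum\tau^q(\n_i)\ell_i^{d-1}\ge(1-\delta)\cF^q(U).
\end{gather*}
\end{lemma}

\begin{proof}
Let $R$ have center $x\in\partial^\star U$, normal $\n_x$, side $\ell\to0$ and half-height $\delta\ell$. De Giorgi's theorem \cite[Theorem 3.59]{AFP} gives $|R\cap\{\chi_U\ne\sgn h_R\}|=o(\ell^d)$ and $\cH^{d-1}(\partial^\star U\cap\bar R)\sim\ell^{d-1}$. By the definition of $\partial^\star U$, the mean of $|\n_y-\n_x|$ over $\partial^\star U\cap\bar R$ tends to $0$. So all small such boxes satisfy the first inequality of the lemma, as well as
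\[
\ell^{d-1}\le2\cH^{d-1}(\partial^\star U\cap\bar R),\qquad\tau^q(\n_x)\ell^{d-1}\ge(1-\delta/2)\int_{\partial^\star U\cap\bar R}\tau^q(\n_y)\,d\cH^{d-1}.
\]
Vitali's theorem \cite[Theorem 1.10]{Fa} extracts a sequence of them with disjoint closures, which either has $\sum\ell_i^{d-1}=\infty$ or whose closures cover $\cH^{d-1}$-almost all of $\partial^\star U$. The first case is impossible. Keep enough terms of the sequence.
\end{proof}

The boxes may protrude from $[0,1]^d$. This is harmless, because $\sigma$ and $\omega$ are defined on the whole lattice.

\subsection{Exponential tightness}
Fix an integer $s\ge2$, which will not depend on $N$, and let $L=\lfloor N/s\rfloor$. For $j\in\{0,\dots,s-1\}^d$ let $Q_j=Lj+\Lambda_L$. The random profile $v$ equals the spin of $\cC_{Q_j}$ on the \emph{cell} $(j+(0,1]^d)/s$, and $+1$ outside $(0,1]^d$. It takes at most $2^{s^d}$ values. A site is \emph{large} if its $\omega$-cluster has more than $\sqrt N$ sites. Let $\cT=\cT(a,\varepsilon,s,K)$ be the event that
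\[
v\in\BV_a,\qquad\|\cM_K/m-v\|\le\varepsilon,\qquad|\{x\text{ large}:\sigma_x\ne v(x/N)\}|\le\varepsilon N^d .
\]
Since $\int\cM_K=m_{\Lambda_N}+O(K/N)$, for large $N$ we have
\begin{equation}\label{e:mag}
\Big|m_{\Lambda_N}/m-\int_{[0,1]^d}v\Big|\le2\varepsilon\quad\text{on }\cT.
\end{equation}

\begin{proposition}\label{p:tight}
For every $M>0$ there is $a$ with the following property. For every $\varepsilon>0$ and all sufficiently large $s$ and $K$, almost surely $\Psi_N(\cT^c)\le e^{-MN^{d-1}}$ for large $N$.
\end{proposition}

\begin{proof}
By Markov's inequality and the Borel-Cantelli lemma, we may discard a bounded number of events of $\EE\Psi_N$-probability $O(e^{-(M+1)N^{d-1}})$.

\emph{Perimeter.} Two adjacent cubes $Q_j,Q_{j'}$ lie in a $2L$-cube made of $2^d$ cubes of the grid. If $v$ differs on their cells, one of these three cubes is $\varepsilon_0$-bad, by \eqref{e:link}. The $L$-cubes and $2L$-cubes split into $2^d+1$ families of disjoint cubes. If $v\notin\BV_a$, one family thus contains at least $(a-2d)s^{d-1}/C$ bad cubes. By Lemma~\ref{l:good}, this has probability at most
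\[
C\,2^{s^d}\exp\big(-c_{\varepsilon_0}(a-2d)N^{d-1}/C\big).
\]
We can discard this event for a value of $a$ that does not depend on $s$.

\emph{Three more events.} Let $\eta>0$ be small and $r=r(\eta)$. Call \emph{blocks} the cubes $Ki+\Lambda_K$ contained in $\Lambda_N$. Let $S_B$ be the sum of the spins of the minor sites of a block $B$. We discard the following events.
\begin{enumerate}[i.]
\item A fraction at least $\eta$ of the $Q_j$ are $\eta$-bad. The probability is at most $2^{s^d}\exp(-c_\eta\eta s(N/2)^{d-1})$, which is small enough for large $s$.
\item A fraction at least $\eta$ of the blocks are $\eta$-bad. The probability is at most $(2\exp(-c_\eta\eta K^{d-1}))^{\lfloor N/K\rfloor^d}$.
\item $\sum_B|S_B|\ge\eta N^d$. Given $\omega$, for each choice of signs, $\sum_B\pm S_B$ is a sum of independent symmetric terms, one per cluster, whose squares add up to at most $rN^d$. So the probability is at most $2^{(N/K)^d}\exp(-\eta^2N^d/2r)$.
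\end{enumerate}
For large $K$ the last two bounds are at most $e^{-cN^d}$.

\emph{Conclusion.} Let $Z$ be the set of sites $x$ whose $\omega$-cluster has more than $r$ sites and for which $\sigma_x\ne v(x/N)$. It is contained in $\Lambda_N$. All but $O(N^{d-1})$ sites $x\in\Lambda_N$ lie in a cube $Q_j$ whose cell contains $x/N$. So (i) and \eqref{e:good} give $|Z|\le4\eta N^d$. This yields the third condition in $\cT$ if $4\eta\le\varepsilon$.

By \eqref{e:good}, the sum of the spins in a good block $B$ is within $3\eta K^d+|S_B|$ of $mK^d$ times the spin of $\cC_B$. If $B/N$ lies in one cell and this spin is not the value of $v$ there, then $B$ contains at least $mK^d/2$ sites of $Z$. Such blocks fill a volume fraction at most $8\eta/m$. Bad blocks fill a fraction at most $\eta$. Incomplete blocks and blocks that straddle cells fill a fraction $o(1)$. With (iii), we get $\|\cM_K/m-v\|\le C\eta/m^2$, which is at most $\varepsilon$ for small $\eta$.
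\end{proof}

\subsection{Lower bound for phase coexistence}
\begin{proposition}\label{p:low}
For $\alpha$ as in Theorem~\ref{t:wulff}, almost surely
\[
\liminf_NN^{1-d}\log\Psi_N(\mathcal E_N)\ge-f_\alpha .
\]
\end{proposition}

\begin{proof}
Let $(\n_i)$ be dense in $S^{d-1}$. For large $k$ the set $P_k=\{x:x\cdot\n_i<\tau^q(\n_i),\ i\le k\}$ is a bounded polytope, and the closures decrease to $\cW_0$. By the divergence theorem and \eqref{e:div}, $\cF^q(P_k)=d|P_k|\to\cF^q(\cW_0)$. Fix $\eta>0$. Since $\alpha\operatorname{diam}_\infty(\cW^q)<1$, dilating and translating some $P_k$ gives a polytope $P\Subset(0,1)^d$ with $|P|>\alpha^d$ and $\cF^q(P)\le f_\alpha+\eta$.

Cover the faces of $P$, up to area $\eta$, by finitely many disjoint closed $(d-1)$-cubes interior to the faces. Thicken them into boxes $R_i$ of half-height $\rho$. For small $\rho$ these boxes are disjoint, lie in $(0,1)^d$ and meet $P$ in their lower halves. Moreover $P'=\{y\in P:\operatorname{dist}(y,\partial P)>\rho\}$ then has volume larger than $\alpha^d+\varepsilon$ for some $\varepsilon>0$. Apply Lemma~\ref{l:glue} to $G=NP$, the boxes $NR_i$ and $E=E^w(\Lambda_N)$. By Theorem~\ref{t:tau} (ii), almost surely for large $N$,
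\[
\Psi_N(\text{all clusters meeting $NP'$ are finite})\ge e^{-bN^{d-1}},\qquad b=f_\alpha+C(1+\beta)\eta.
\]

Take $a,s,K$ from Proposition~\ref{p:tight} with $M=b+1$. We may choose $s$ so large that the cells with closure in $P'$ have total volume at least $\alpha^d+\varepsilon$. Given any $\omega$ in the event above, $v=-1$ on all these cells with probability at least $2^{-s^d}$. If $\cT$ occurs as well, then so does $\mathcal E_N$, by \eqref{e:mag}. Hence
\[
\Psi_N(\mathcal E_N)\ge2^{-s^d}e^{-bN^{d-1}}-e^{-(b+1)N^{d-1}}.
\]
Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Upper bound for phase coexistence}
We say that a statement about $J$ and $N$ holds \emph{typically} if its probability tends to $1$ and if, in case $\beta\notin\cN_I$ or $d\ge3$, it holds almost surely for all large $N$.

\begin{proposition}\label{p:up}
Let $u=\chi_U\in\BV_a$ and $b<\cF^q(U)$. There is $\varepsilon_u>0$ such that, for all $\varepsilon\le\varepsilon_u$ and all $s,K$, typically
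\[
\Psi_N\big(\cT\text{ and }\|v-u\|\le\varepsilon_u\big)\le e^{-bN^{d-1}}.
\]
\end{proposition}

\begin{proof}
We may assume $b>0$. Take the boxes of Lemma~\ref{l:cover} for a small $\delta$, and put $\varepsilon_u=\delta^2\min\ell_i^d$. Suppose that $\cT$ occurs and $\|v-u\|\le\varepsilon_u$. Let $R$ be one of the boxes, $\ell$ its side, $L=\ell N$ and $h=h_{NR}$.

\emph{A cheap layer.} Call $x\in NR$ \emph{wrong} if it is large and $\sigma_x\ne\sgn h(x)$. Since $v$ ranges over finitely many polyhedral profiles, the number of $x\in NR$ with $v(x/N)\ne\sgn h(x)$ is $N^d|R\cap\{v\ne\sgn h_R\}|+o(N^d)$. So there are at most $3\delta^2L^d$ wrong sites. One of the double layers
\[
NR\cap\{j\le|h|<j+1\},\qquad j=1,\dots,\lfloor\delta L/3\rfloor,
\]
therefore contains at most $10\delta L^{d-1}$ of them. Let $X$ consist of these, and of the sites within distance $1$ of the lateral faces of $N\check R$, with $\check R$ as in \eqref{e:nest}. Then $|X|\le C\delta L^{d-1}$. A layer has at most $CL^{d-1}$ sites, so $X$ belongs to a deterministic family of at most $\exp(C\sqrt\delta L^{d-1})$ sets.

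An open path in $N\check R$ from $\partial^-(N\check R)$ to $\partial^+(N\check R)$ that stays away from the lateral faces runs from the bottom to the top. Its sites are large and have the same spin. It visits both halves of the double layer, so it contains a wrong site there. Thus the decreasing event
\[
\cA_X=\{\text{every open path in $N\check R$ from $\partial^-(N\check R)$ to $\partial^+(N\check R)$ meets }X\}
\]
occurs. Let $\cA(R)$ be the union of the $\cA_X$ over the family.

\emph{Cost in one box.} If $\cA_X$ occurs and the edges at $X$ are closed, then $\cD_{N\check R}$ occurs. We use \eqref{e:close}, then Proposition~\ref{p:bc} and \eqref{e:nest}, then Theorem~\ref{t:tau}. With $\delta'=C(1+\beta)\sqrt\delta$, typically
\[
\Phi^f_{NR}(\cA(R))\le e^{\delta'L^{d-1}}\Phi^f_{NR}(\cD_{N\check R})\le e^{-F(NR)+2\delta'L^{d-1}}\le e^{-(\tau^q(\n)-3\delta')L^{d-1}},
\]
where $\n$ is the normal of $R$.

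\emph{Product over the boxes.} Under $\Psi_N$, given the edges outside $E(NR_i)$, the configuration in $E(NR_i)$ follows a random-cluster measure in which $p_e$ is raised to $1$ outside $E^w(\Lambda_N)$. This measure dominates $\Phi^f_{NR_i}$. Hence, typically,
\[
\Psi_N\Big(\bigcap_i\cA(R_i)\Big)\le\prod_i\Phi^f_{NR_i}(\cA(R_i))\le\exp\Big(-\big[(1-\delta)\cF^q(U)-6\delta'\Per(U)\big]N^{d-1}\Big).
\]
The bracket exceeds $b$ for small $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:wulff}}
Take $a$ from Proposition~\ref{p:tight} with $M=f_\alpha+1$. For $\theta\ge0$, let $\mathcal K_\theta$ be the set of $u\in\BV_a$ with $\int_{[0,1]^d}u\le1-2\alpha^d+\theta$. Let $\mathcal K'_\theta$ consist of those $u\in\mathcal K_\theta$ at distance at least $\zeta/2$ from every $\chi_{z+\alpha\cW^q}$ with $z+\alpha\cW^q\subset[0,1]^d$. These sets are compact. By Wulff's theorem, $\cF_*\ge f_\alpha$ on $\mathcal K_0$ and $\cF_*>f_\alpha$ on $\mathcal K'_0$. By compactness and lower semi-continuity, for every small $\eta\in(0,1)$ there is $\theta>0$ such that
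\[
\cF^q\ge\cF_*>f_\alpha-\eta\ \text{ on }\mathcal K_\theta,\qquad\cF^q\ge\cF_*>f_\alpha+\eta\ \text{ on }\mathcal K'_\theta .
\]
Cover $\mathcal K_\theta$ by finitely many of the balls given by Proposition~\ref{p:up} with $b=f_\alpha-\eta$. Do the same for $\mathcal K_\theta'$ with $b=f_\alpha+\eta$. Let $\varepsilon$ be smaller than $\theta/2$, $\zeta/2$ and all the radii. Then let $s$ and $K$ be large enough for Proposition~\ref{p:tight}.

On $\cT\cap\mathcal E_N$ we have $v\in\mathcal K_\theta$, by \eqref{e:mag}. Let $\mathcal B_N$ be the event that the infimum in the theorem exceeds $\zeta$. On $\cT\cap\mathcal E_N\cap\mathcal B_N$ we have $v\in\mathcal K'_\theta$. Summing over the balls and adding $\Psi_N(\cT^c)$, we find a constant $A$ such that, typically,
\[
\Psi_N(\mathcal E_N)\le Ae^{-(f_\alpha-\eta)N^{d-1}},\qquad\Psi_N(\mathcal E_N\cap\mathcal B_N)\le Ae^{-(f_\alpha+\eta)N^{d-1}}.
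\]
The first bound and Proposition~\ref{p:low} give the first limit of the theorem, since $\eta$ is arbitrarily small. The second bound and Proposition~\ref{p:low} give $\Psi_N(\mathcal B_N\mid\mathcal E_N)\le e^{-\eta N^{d-1}/2}$ typically, which is the second limit. \qed

\end{document}
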